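\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Exact Integrability Thresholds for Random Ergodic Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgain's random sequences satisfy the pointwise ergodic theorem on $L^p$, $p>1$, even when they grow almost exponentially. Burstein, Catani and Krause recently reached $L^1$ at quadratic growth. We find the exact endpoint for random sequences $\{a_n\}$ of intermediate growth: convergence holds for all functions with the distribution of $|f|$ if and only if $|f|\log\log a_{\lceil|f|\rceil}$ is integrable on the set where $|f|$ is large. At stretched exponential growth this is $L\log L$, and no sequence with $a_{n+1}/a_n\ge1+n^{-\beta}$, $\beta<1$, does better. For logarithmic means, we show that the $L^1$ theorem holds precisely up to stretched exponential growth. The lower bounds come from embedding consecutive layers of a product poset in the integers by means of subset sums.
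\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{system} we mean a probability space $(X,\mathcal F,\mu)$ with a measure-preserving map $T$. An increasing sequence $\{a_n\}\subseteq\mathbb N$ gives rise to ordinary and logarithmic ergodic averages,
\[
A_Nf:=\frac1N\sum_{n\le N}T^{a_n}f,\qquad
L_Nf:=\frac1{\log N}\sum_{n\le N}\frac{T^{a_n}f}{n}.
\]
For $a_n=n$, both converge almost everywhere for every $f\in L^1$, by Birkhoff's theorem. For sparser sequences, one would like to know how much integrability is needed.

Bourgain \cite{B88} introduced a random model for this question. Let $X_n$ be independent Bernoulli variables whose means $\sigma_n\in(0,1]$ are nonincreasing and have infinite sum, and let $\{a_n\}$ enumerate $\{n:X_n=1\}$. He proved almost sure $L^p$ ergodic theorems, $p>1$, for selectors as small as $(\log\log n)^{B_p}/n$. The limits of the $L^p$ theory for rapidly growing sequences were studied in \cite{JW,JLW,MRW}, and deterministic sequences of intermediate growth were recently treated, for $p>1$, by Daskalakis, Mirek and Wierdl \cite{DMW}.

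Less is known near $L^1$. The $L^1$ theorem fails along the squares \cite{BM}. It holds along $\lfloor n^c\rfloor$ for $c$ close to one \cite{UZ,KS}, and along Christ's algebraic sequences of polynomial growth \cite{Ch}. For the random model we have the following result, due to LaVictoire \cite{LaV} when $\alpha<1/2$ and to Burstein, Catani and Krause \cite{BCK} when $\alpha=1/2$.

\begin{theorem}\label{t:known}
If $\sigma_n=n^{-\alpha}$ with $0<\alpha\le1/2$, then almost surely $A_Nf$ converges almost everywhere for every system and every $f\in L^1$.
\end{theorem}

Sequences adapted to a prescribed Orlicz space can be built by perturbation; see \cite{Par} and the work of Bellow and Reinhold cited there. Our aim is instead to identify the endpoint for Bourgain's own sequences, when they grow faster than any polynomial.

Fix a sequence, and let $M_N$ stand for $A_N$ or $L_N$. We call a weight $\Psi$
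\begin{itemize}
\item \emph{sufficient} if $M_Nf$ converges almost everywhere, in every system, whenever $\int|f|\Psi(|f|)\,d\mu<\infty$;
\item \emph{necessary} if, for every integrable random variable $\varphi\ge0$ with $\E\,\varphi\Psi(\varphi)=\infty$, some ergodic system carries a function $f$ with the distribution of $\varphi$ and with $\limsup M_Nf=\infty$ almost everywhere;
\item \emph{exact} if it is both.
\end{itemize}
An exact weight decides the question for each distribution separately, so in particular it identifies the optimal Orlicz class.

We describe the random model by the functions
\[
W(N):=\sum_{n\le N}\sigma_n,\qquad b(t):=\min\{N:W(N)\ge t\},\qquad
g(t):=\log b(t),\qquad \rho(t):=\frac{t}{g(t)}.
\]
By the strong law, almost surely $b(n/2)\le a_n\le b(2n)$ for large $n$. Our main result is an integral test.

\begin{theorem}\label{t:main}
Suppose that, for some $\varepsilon>0$ and all large $t$,
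\begin{equation}\label{e:hypA}
(\log t)^{1+\varepsilon}\le g(t)\le t^{1-\varepsilon},\qquad g(t^2)\le g(t)^{1/\varepsilon}.
\end{equation}
Then almost surely $\Psi(v)=\log\log b(v)$ is an exact weight for $A_N$.
\end{theorem}

For logarithmic means we can treat a wider range, from polynomial growth to Bourgain's sparsest examples. Put
\[
S(v):=\max\{s\ge1:\rho(2^s)\le v\},\qquad
\Lambda(v):=\log\Big(2+\frac{S(v)}{\log v}\Big).
\]

\begin{theorem}\label{t:log}
Suppose that, for some $\varepsilon>0$ and all large $t\le t'$,
\begin{equation}\label{e:hypL}
(\log t)^\varepsilon\le\rho(t)\lesssim\rho(t').
\end{equation}
Then the following hold almost surely.
\begin{enumerate}
\item The means $L_Nf$ converge almost everywhere for every system and every $f\in L^1$ if and only if $b(t)\le\exp(t^{1-\delta})$ for some $\delta>0$ and all large $t$.
\item If $\Lambda(v^2)\lesssim\Lambda(v)$, then $\Lambda$ is an exact weight for $L_N$.
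\end{enumerate}
\end{theorem}

The second inequality in \eqref{e:hypL} holds whenever $n\sigma_n$ is eventually nondecreasing. In both theorems the limit is the conditional expectation $f^*$ of $f$ on the invariant sets. The table lists the optimal classes in the basic examples, where $0<\alpha,\gamma<1$, $B>0$, and the formula for $\sigma_n$ is used for large $n$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
\sigma_n&\text{class for }A_N&\text{class for }L_N\\ \hline
n^{-\alpha}&L^1\text{ if }\alpha\le1/2\text{ (Theorem \ref{t:known})}&L^1\\
\exp((\log n)^\gamma)/n&L\log\log L&L^1\\
\exp((\log\log n)^{1/\gamma})/n&L(\log L)^\gamma&L^1\\
(\log n)^B/n&L\log L&L^1\\
(\log\log n)^B/n&\text{not determined here}&L\log L
\end{array}
\]

At stretched exponential growth the obstruction does not depend on randomness, and random sequences are optimal among all sequences with polynomially small relative gaps.

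\begin{theorem}\label{t:gaps}
Let $0<\beta<1$, and consider sequences with
\begin{equation}\label{e:gaps}
a_{n+1}/a_n\ge1+n^{-\beta}\qquad\text{for all large }n.
\end{equation}
\begin{enumerate}
\item For every such sequence, $\log v$ is a necessary weight for $A_N$.
\item For some such sequence, $A_Nf$ converges almost everywhere for all $f\in L\log L$, and $L_Nf$ does so for all $f\in L^1$, in every system.
\item If \eqref{e:gaps} holds for every $\beta>0$, then $L_Nf$ diverges almost everywhere for some integrable $f$ on some ergodic system.
\end{enumerate}
\end{theorem}

For instance, no Orlicz class larger than $L\log L$ is admissible for $\lfloor\exp(n^\gamma)\rfloor$.

We do not settle whether Theorem \ref{t:known} extends to all $\alpha<1$. In that range we obtain $L^1$ only for logarithmic means, and $L\log\log L$ for ordinary ones. Our last result shows that the latter is all that can be deduced from the Fourier estimate satisfied by random sets. Thus the factor $\sqrt{\log N}$, which is absent in \cite{Ch} and is circumvented in \cite{BCK}, can destroy the $L^1$ theorem at every polynomial growth rate.

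\begin{theorem}\label{t:fourier}
For every $0<\alpha<1$ there is a set $R=\{a_n\}\subseteq\mathbb N$ with
\begin{equation}\label{e:planted}
\sup_{\xi}\Big|\sum_{n\le N}(\one_R(n)-n^{-\alpha})e(n\xi)\Big|\lesssim\sqrt{N^{1-\alpha}\log N},\qquad N\ge2,
\end{equation}
and with the following property. The weight $\log\log v$ is sufficient for $A_N$, but for every increasing $\Phi\ge0$ with $\Phi(v)=o(v\log\log v)$, some ergodic system carries an $f\ge0$ with $\int\Phi(f)\,d\mu<\infty$ and $\limsup A_Nf=\infty$ almost everywhere.
\end{theorem}

The sufficiency statements use a familiar decomposition by height, as in \cite{STW,LaV,Ch,BCK}. Large values of $f$ are removed with an exceptional set, and small values are estimated in $L^2$. Each value of $f$ is left untreated on a certain range of scales, where we use only the triangle inequality.

The main point of the paper is that this last step loses nothing. We divide the indices into windows of length $K$ and form subset sums using at most one term from each window. Fixing the number of occupied windows at each scale defines a set $A$. Occupying one further window, at a given scale, gives a set about $K$ times larger, on which the average of $K\one_A$ at that scale is bounded below. If the subset sums are distinct, then different scales give disjoint sets. A first moment estimate shows that the sums are distinct on enough scales to match the upper bound.

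\subsection{Remarks on Notation}
We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. Constants may depend on the selectors and on fixed parameters; a subscript $\omega$ indicates an almost surely finite dependence on the random outcome. We put $e(\xi):=e^{2\pi i\xi}$. Weights are evaluated at $\max(v,100)$, so they are bounded below. On $\Z$ and on cyclic groups, $T$ is the shift $x\mapsto x+1$.

Since $S$ is nondecreasing, we have
\begin{equation}\label{e:Lam}
\Lambda(v)\le\Lambda(v')+\log2\qquad\text{for }100\le v\le v'\le v^2.
\end{equation}

\section{Problem Setup and Reduction to a Maximal Inequality}\label{s:setup}

For $t\ge2$, define
\[
R_tf:=\frac1t\sum_{n\le b(t)}X_nT^nf,\qquad
P_tf:=\frac1t\sum_{n\le b(t)}\sigma_nT^nf,\qquad D_t:=R_t-P_t.
\]
We have $t\le W(b(t))<t+1$ and $b(t)\ge t$, and almost surely
\begin{equation}\label{e:slln}
\frac1t\sum_{n\le b(t)}X_n\longrightarrow1.
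\end{equation}
As $\sigma_n$ is nonincreasing, summation by parts expresses $P_t$ as a positive combination of Birkhoff averages with total mass $W(b(t))/t$. The coefficient of each fixed Birkhoff average tends to zero. Hence $\sup_t|P_tf|$ is of weak type $(1,1)$, and $P_tf\to f^*$ almost everywhere for $f\in L^1$.

\begin{lemma}\label{l:fourier}
Suppose that $\rho(t)\to\infty$. Almost surely, for every rational $\lambda>1$ and every system,
\[
\|D_t\|_{L^2\to L^2}\lesssim_{\omega,\lambda}\rho(t)^{-1/2},\qquad t=\lambda^j\ge2.
\]
\end{lemma}

\begin{proof}
Let $p(\xi)=\sum_{n\le b(t)}(X_n-\sigma_n)e(n\xi)$. For large $t$ we have $g(t)\le t$, so Bernstein's inequality gives
\[
\Prob\big(|p(\xi)|>C\sqrt{tg(t)}\big)\lesssim b(t)^{-2}
\]
if $C$ is large. The supremum of $|p|$ is at most twice its maximum on a grid of $O(b(t))$ points. Thus $\|p\|_\infty\le2C\sqrt{tg(t)}$ outside an event of probability $O(1/t)$. Apply Borel--Cantelli, and then the spectral theorem to a unitary extension of the isometry $T$.
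\end{proof}

The sufficiency statements follow from the next estimate.

\begin{theorem}\label{t:max}
Almost surely there is $C_\omega$ such that the following hold in every system. Under \eqref{e:hypA}, even without the lower bound on $g$,
\[
\mu\Big(\sup_N|A_Nf|>C_\omega\Big)\le C_\omega\int|f|\log g(|f|)\,d\mu.
\]
Under \eqref{e:hypL},
\[
\mu\Big(\sup_{N\ge2}|L_Nf|>C_\omega\Big)\le C_\omega\int|f|\,\Lambda(|f|^2)\,d\mu.
\]
\end{theorem}

\begin{proof}[Proof of sufficiency in Theorems \ref{t:main} and \ref{t:log}, assuming Theorem \ref{t:max}]
First let $f$ be bounded. Fix a rational $\lambda>1$ and put $t_j=\lambda^j$. By \eqref{e:slln},
\begin{equation}\label{e:fill}
|A_Nf-R_{t_j}f|\le(2(\lambda-1)+o(1))\|f\|_\infty,\qquad t_j\le N<t_{j+1}.
\end{equation}
Under \eqref{e:hypA}, Lemma \ref{l:fourier} gives $\sum_j\|D_{t_j}f\|_2^2<\infty$. Hence $R_{t_j}f\to f^*$ almost everywhere, and letting $\lambda\to1$ in \eqref{e:fill} shows that $A_Nf\to f^*$.

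Under \eqref{e:hypL} we have instead $\sum_jj^{-1}\|D_{t_j}f\|_2^2<\infty$. By Kronecker's lemma and Cauchy--Schwarz, $J^{-1}\sum_{j\le J}|D_{t_j}f|\to0$ almost everywhere. Using \eqref{e:fill} and letting $\lambda\to1$, we obtain
\[
\frac1{\log N}\sum_{M\le N}\frac{|A_Mf-f^*|}{M}\longrightarrow0.
\]
Summation by parts gives $L_Nf\to f^*$.

For general $f$, put $h=f\one_{\{|f|>m\}}$. For either family of averages,
\[
\limsup_N|M_Nf-f^*|\le\sup_N|M_Nh|+|h^*|.
\]
Fix $\eta>0$ and apply Theorem \ref{t:max} to $h/\eta$. The doubling hypotheses and \eqref{e:Lam} give $\log g(v/\eta)\lesssim_\eta\log g(v)$ and $\Lambda(v^2/\eta^2)\lesssim_\eta\Lambda(v)$, respectively. So the right-hand side tends to zero in measure as $m\to\infty$, whenever $f$ satisfies the stated integrability condition.

Finally, if $g(t)\le t^{1-\delta}$ for large $t$, then $S(v)\lesssim\log v$. In that case $\Lambda$ is bounded, and the condition in Theorem \ref{t:log} is just $f\in L^1$.
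\end{proof}

\section{Proof of the Maximal Inequality}\label{s:max}

We may assume $f\ge0$. By \eqref{e:slln} there is $s_0=s_0(\omega)$ such that $A_{2^s}f\le2^{s_0}R_{2^{s+s_0}}f$ for all $s\ge0$. Therefore
\[
\sup_NA_Nf\lesssim_\omega\sup_{s\ge1}R_{2^s}f,\qquad
\sup_{N\ge2}L_Nf\lesssim_\omega\sup_{u\ge1}\frac1u\sum_{s\le u}R_{2^s}f.
\]
Given thresholds $h_s\le2^s$, split
\[
f=f\one_{\{f\le h_s\}}+f\one_{\{h_s<f\le2^s\}}+f\one_{\{f>2^s\}}
=:f_s^{\rm lo}+f_s^{\rm mid}+f_s^{\rm hi}.
\]
The operator $R_{2^s}$ has $O_\omega(2^s)$ terms. Hence all the functions $R_{2^s}f_s^{\rm hi}$ vanish off a set of measure
\[
\lesssim_\omega\sum_s2^s\mu(f>2^s)\lesssim\|f\|_1.
\]
Also $P_{2^s}f_s^{\rm lo}\le\sup_tP_tf$, which is of weak type $(1,1)$. For the two remaining terms we use
\begin{equation}\label{e:two}
\|D_{2^s}f_s^{\rm lo}\|_2^2\lesssim_\omega\frac{h_s}{\rho(2^s)}\|f\|_1,\qquad
\|R_{2^s}f_s^{\rm mid}\|_1\lesssim_\omega\|f_s^{\rm mid}\|_1.
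\end{equation}

\subsection{Ordinary averages}
Take $h_s=\rho(2^s)/(2s^2)$. Then $\sum_s\|D_{2^s}f_s^{\rm lo}\|_2^2\lesssim_\omega\|f\|_1$, and
\[
\sum_s\|R_{2^s}f_s^{\rm mid}\|_1\lesssim_\omega\int f\cdot\#\{s:h_s<f\le2^s\}\,d\mu.
\]
Suppose that $v$ is large and $h_s<v\le2^s$. Since $\rho(t)\ge t^\varepsilon$ for large $t$, we have $2^s\le v^{2/\varepsilon}$. Since $g(t)\ge\log t$, it follows that
\[
v\le2^s<2vs^2g(2^s)\lesssim v\,g(v^{2/\varepsilon})^3.
\]
There are thus $O(\log g(v^{2/\varepsilon}))=O(\log g(v))$ such $s$. For bounded $v$ there are $O(1)$, because $h_s\to\infty$. Chebyshev's inequality proves the first estimate of Theorem \ref{t:max}.

\subsection{Logarithmic averages}
Take $h_s=\rho(2^s)^{1/2}$. By Cauchy--Schwarz, \eqref{e:two} and \eqref{e:hypL},
\[
\Big\|\sup_u\frac1u\sum_{s\le u}|D_{2^s}f_s^{\rm lo}|\Big\|_2^2
\le\sum_s\frac1s\|D_{2^s}f_s^{\rm lo}\|_2^2
\lesssim_\omega\sum_ss^{-1-\varepsilon/2}\|f\|_1.
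\]
If $h_s<v\le2^s$, then $\log_2v\le s\le S(v^2)$. The sum of $1/s$ over these $s\ge1$ is $O(\Lambda(v^2))$. Hence
\[
\Big\|\sup_u\frac1u\sum_{s\le u}R_{2^s}f_s^{\rm mid}\Big\|_1
\le\sum_s\frac1s\|R_{2^s}f_s^{\rm mid}\|_1\lesssim_\omega\int f\Lambda(f^2)\,d\mu.
\]
This completes the proof of Theorem \ref{t:max}.\qed

\section{The Key Configurations}

We turn to necessity. A \emph{$(K,J)$-configuration} for $M_N$ is a pair of nonempty finite sets $A,B\subseteq\Z$ such that
\[
|B|\ge\tfrac14KJ|A|,\qquad\text{and}\qquad
\max_{N\ge K}M_N\one_A(x)\ge\frac1{16K}\quad\text{for all }x\in B.
\]
Such a pair shows that the weak type $(1,1)$ constant is $\gtrsim J$. Below, a claim that a configuration exists is understood to be empty when $J<1$.

\begin{proposition}\label{p:key}
Write $K=2^k$.
\begin{enumerate}
\item For any nonincreasing selectors, almost surely, for all large $k$ there is a $(K,J)$-configuration for $A_N$ with
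\[
J=\Big\lfloor\log_2\frac{g(K/2)}{16k}\Big\rfloor.
\]
\item Under \eqref{e:hypL}, almost surely, for all large $k$ there is a $(K,J)$-configuration for $L_N$ with $J=\Lambda(K^{1/2})-C$, where $C$ is absolute.
\item Suppose that $\{a_n\}$ satisfies \eqref{e:gaps}, and let $\beta<\beta'<1$. For all large $k$ there are $(K,J)$-configurations for $A_N$ with $J=(1/\beta'-1)k-3$, and for $L_N$ with $J=\log_2(1/\beta')-2$.
\end{enumerate}
\end{proposition}

\begin{remark}
For $\sigma_n=n^{-\alpha}$, part (1) shows that the weak type $(1,1)$ constant is almost surely at least $c\log\frac1{1-\alpha}-C$, even after any finite number of scales is discarded.
\end{remark}

\subsection{From configurations to divergence}
We use random translates, in the manner of Stein \cite{St}.

\begin{lemma}\label{l:div}
Suppose that, for $m$ in an infinite set $\mathcal M\subseteq\mathbb N$, there are $(2^{k_m},J_m)$-configurations for $M_N$, where $k_m\to\infty$ and $m-k_m\to\infty$. Let $\varphi\ge0$ be a random variable, put $p_m=\Prob(2^m\le\varphi<2^{m+1})$, and assume that
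\[
\sum_{m\in\mathcal M}p_m2^{k_m}J_m=\infty.
\]
Then some ergodic system carries a function $f$ with the distribution of $\varphi$ and with $\limsup M_Nf=\infty$ almost everywhere.
\end{lemma}

\begin{proof}
Discard those $m$ with $p_m=0$. Let $A,B$ be the configuration for $m$. Choose distinct primes $q_m$ so large that $B$ embeds in $\Z/q_m\Z$ and $r:=\lfloor p_mq_m/|A|\rfloor\ge1$. Let $U$ consist of $r$ independent uniform residues, and put $A_m=A+U$ and $B_m=B+U$. The density of $A_m$ is at most $p_m$. The expected density of $B_m$ is at least
\[
1-e^{-r|B|/q_m}\gtrsim\min(1,p_m2^{k_m}J_m),
\]
and we fix a choice of $U$ attaining this bound.

The rotation by $(1,1,\dots)$ on $X=\prod_m\Z/q_m\Z$ is ergodic. Define
\[
F(x):=\sup_m2^m\one_{A_m}(x_m).
\]
The coordinates are independent, so almost every $x$ has $x_m\in B_m$ for infinitely many $m$. For each such $m$ there is $N\ge2^{k_m}$ with $M_NF(x)\ge2^{m-k_m}/16$. Thus $\limsup M_NF=\infty$ almost everywhere.

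For every $v\ge0$, we have $\mu(F>v)\le\sum_{2^m>v}p_m\le\Prob(\varphi>v)$. Since $X$ is nonatomic, $F$ is its own quantile function evaluated at some uniform random variable on $X$. Evaluating the quantile function of $\varphi$ at the same variable gives $f\ge F$ with the required distribution.
\end{proof}

\begin{cor}\label{c:div}
\begin{enumerate}
\item Suppose that $\Psi(v)\lesssim\Psi(2^m)$ for $2^m\le v<2^{m+1}$. Suppose also that, for some $c,C>0$, all large $m$ and all integers $k\in[m/2,m]$, there is a $(2^k,c\Psi(2^m)-C)$-configuration. Then $\Psi$ is necessary.
\item If there are $(2^k,J)$-configurations with $k$ and $J$ both arbitrarily large, then $M_Nf$ diverges almost everywhere for some integrable $f$ on some ergodic system.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), let $\varphi\ge0$ be integrable with $\E\,\varphi\Psi(\varphi)=\infty$. Put $J_m=c\Psi(2^m)-C$, and let $\mathcal M$ consist of the large $m$ with $J_m\ge1$. Then $\sum_{m\in\mathcal M}p_m2^mJ_m=\infty$. The series in Lemma \ref{l:div} still diverges if $m-k_m\to\infty$ slowly enough.

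For (2), choose $(2^{k(l)},4^l)$-configurations with $k(l)$ strictly increasing. Let $\varphi$ take the value $2^m$, $m=k(l)+l$, with probability $2^{-m-l}$, and let it vanish otherwise. Then $\varphi$ is integrable, and each term of the series in Lemma \ref{l:div} equals one.
\end{proof}

\subsection{Proofs of Theorems \ref{t:main}--\ref{t:gaps} conditional on Proposition \ref{p:key}}

\begin{proof}[Proof of Theorem \ref{t:main}]
Only necessity remains. Let $m$ be large and $m/2\le k\le m$, so that $(K/2)^4\ge2^m$. The lower bound and the doubling condition in \eqref{e:hypA} give
\[
\log\frac{g(K/2)}{16k}\gtrsim\log g(K/2)\gtrsim\log g(2^m).
\]
Apply Proposition \ref{p:key}(1) and Corollary \ref{c:div}(1). The exceptional event does not depend on $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:log}]
For necessity in (2), let $m/2\le k\le m$. By \eqref{e:Lam} and the doubling hypothesis,
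\[
\Lambda(2^{k/2})\ge\Lambda(2^{m/4})-\log2\ge c\Lambda(2^m)-\log2.
\]
The same two facts give $\Lambda(v)\lesssim\Lambda(2^m)$ on $[2^m,2^{m+1})$. Now use Proposition \ref{p:key}(2) and Corollary \ref{c:div}(1).

For (1), suppose that the growth condition fails. For every $\delta>0$ there are then arbitrarily large $t$ with $\rho(t)\le t^\delta$. By \eqref{e:hypL}, $v=Ct^\delta$ satisfies $S(v)\ge\lfloor\log_2t\rfloor$. Hence $\Lambda$ is unbounded, and by \eqref{e:Lam} so is $\Lambda(2^{k/2})$. Corollary \ref{c:div}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gaps}]
Parts (1) and (3) follow from Proposition \ref{p:key}(3) and Corollary \ref{c:div}.

For (2), take $\sigma_n=(\log n)^B/n$ for large $n$, with $B>0$ so small that $\eta:=\beta-B/(B+1)>0$. Then $W(x)\approx(\log x)^{B+1}$. Delete a selected integer $x$ if there is another selected integer in $(x,x+4xW(x)^{-\beta}]$. Given that $x$ is selected, this has probability at most $4x\sigma_xW(x)^{-\beta}\lesssim W(x)^{-\eta}$. Thus
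\[
\E\sum_{x\text{ deleted}}\frac1{W(x)}\lesssim\sum_x\frac{\sigma_x}{W(x)^{1+\eta}}<\infty.
\]
By Kronecker's lemma, the surviving integers almost surely have relative density one in the random set. A survivor $x$ therefore has index $(1+o(1))W(x)$, and \eqref{e:gaps} follows.

Passing to a subsequence of relative density one preserves the limits for bounded functions. By positivity it also preserves both inequalities of Theorem \ref{t:max}. The argument of Section \ref{s:setup} now gives (2), since $\log g(v)\approx\log v$ and $\Lambda$ is bounded.
\end{proof}

\section{Reduction to Distinct Subset Sums}

Fix $K=2^k$. A \emph{window} is a set of indices
\[
V_i:=((i-1)K,iK]\cap\Z\qquad\text{with $i\ge2$ even}.
\]
A \emph{selection} is a finite set $E$ of indices, contained in the union of the windows, which meets each window at most once. Put $\Sigma(E):=\sum_{n\in E}a_n$. We say that the windows are \emph{free up to $2^u$} if $\Sigma$ is injective on the selections contained in $[1,2^u]$.

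\begin{lemma}\label{l:windows}
Suppose that the windows of length $K=2^k$ are free up to $2^u$. Then there are $(K,J)$-configurations for $A_N$ with $J=u-k-2$, and for $L_N$ with $J=\lfloor\log_2(u/(k+2))\rfloor$.
\end{lemma}

\begin{proof}
For $0\le j\le J$, put $u_j=k+2+j$ in the first case and $u_j=2^j(k+2)$ in the second. Then $u_J\le u$. For $1\le j\le J$, the block $I_j:=(2^{u_{j-1}},2^{u_j}]$ contains exactly $2m_j$ windows, where $m_j=|I_j|/(4K)$ is a positive integer.

Let $\mathcal A$ be the family of selections in $\bigcup_jI_j$ which have exactly $m_j$ elements in $I_j$ for every $j$. Define $\mathcal B_j$ in the same way, except that its members have $m_j+1$ elements in the single block $I_j$. The families $\mathcal B_j$ are disjoint, and
\begin{equation}\label{e:layers}
\frac{|\mathcal B_j|}{|\mathcal A|}
=K\binom{2m_j}{m_j+1}\Big/\binom{2m_j}{m_j}=\frac{Km_j}{m_j+1}\ge\frac K2.
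\end{equation}
Set $A=-\Sigma(\mathcal A)$. If $E\in\mathcal B_j$ and $x=-\Sigma(E)$, then
\[
x+a_n=-\Sigma(E\setminus\{n\})\in A\qquad\text{for every }n\in E\cap I_j.
\]
We evaluate the averages at $N=2^{u_j}$.

In the first case $N=8m_jK$, so $A_N\one_A(x)\ge1/(8K)$ for every $E\in\mathcal B_j$.

In the second case, give $V_i$ the mass $1/(iK)$, which is the minimum of $1/n$ on $V_i$. Each dyadic interval in $I_j$ contains windows of total mass at least $1/(4K)$, so $I_j$ has mass at least $u_j/(8K)$. For uniform $E\in\mathcal B_j$, the occupied windows in $I_j$ form a uniform $(m_j+1)$-subset of the $2m_j$ windows. Such a subset contains a uniform $m_j$-subset, which has the same law as its complement. So, for at least half of the $E\in\mathcal B_j$, the occupied windows carry at least half of the mass. For these $E$,
\[
L_N\one_A(x)\ge\frac{u_j}{16K\log N}\ge\frac1{16K}.
\]

Let $B$ consist of the points $x$ obtained in this way, for all $j$. By freeness they are distinct, and \eqref{e:layers} gives $|B|\ge\frac14KJ|A|$.
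\end{proof}

\section{Proof of Proposition \ref{p:key}}

\subsection{Random sequences}

\begin{lemma}\label{l:free}
Almost surely, the following holds for all large $k$ and all $u>k$. If
\begin{equation}\label{e:free}
g(2^{s-1})\ge4k2^{s-k}
\end{equation}
for every $k\le s<u$, then the windows of length $K=2^k$ are free up to $2^u$.
\end{lemma}

\begin{proof}
For $s\ge k$, put $\ell=2^{s+1-k}$. Let $\mathcal E_{k,s}$ be the event that there are selected integers $y_1<\dots<y_r<x$, with $r\le\ell$, such that
\[
b(2^{s-1})\le x\le b(2^{s+2}),\qquad x=\pm y_1\pm\dots\pm y_r.
\]
The $y_i$ and the signs determine $x$. Since the selectors are nonincreasing,
\[
\sigma_x\le\frac{W(b(2^{s-1}))}{b(2^{s-1})}\le2^se^{-g(2^{s-1})}.
\]
Also $W(b(2^{s+2}))\le2^{s+3}=4K\ell$. By independence,
\[
\Prob(\mathcal E_{k,s})\le2^se^{-g(2^{s-1})}\sum_{r\le\ell}\frac{(8K\ell)^r}{r!}
\le2^se^{-g(2^{s-1})}(8eK)^\ell.
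\]
For $k\ge11$ we have $(8eK)^\ell\le\exp(2k2^{s-k})$. As $k2^{s-k}\ge s$, every such pair $(k,s)$ satisfying \eqref{e:free} has $\Prob(\mathcal E_{k,s})\le e^{-s}$. These bounds are summable over $s\ge k\ge11$. So, almost surely, none of these events occurs once $k$ is large.

Now suppose that two distinct selections in $[1,2^u]$ have equal sums. Let $n$ be the largest index in their symmetric difference, and take $k\le s<u$ with $2^s<n\le2^{s+1}$. Each selection has at most $2^{s-k}$ indices in $[1,2^{s+1}]$. Hence $a_n$ is a signed sum of at most $\ell$ distinct smaller terms of the sequence. By \eqref{e:slln}, we have $b(2^{s-1})\le a_n\le b(2^{s+2})$ if $k$ is large. Thus $\mathcal E_{k,s}$ occurs, a contradiction.
\end{proof}

For part (1) of the proposition, take
\[
u=k+\Big\lfloor\log_2\frac{g(K/2)}{4k}\Big\rfloor.
\]
Since $g$ is nondecreasing, \eqref{e:free} holds for $k\le s<u$. Lemma \ref{l:windows} gives the stated value of $J$.

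For part (2), note that \eqref{e:free} is equivalent to $\rho(2^{s-1})\le K/(8k)$. Take $u=S(K^{1/2})$. By \eqref{e:hypL},
\[
\rho(2^{s-1})\lesssim\rho(2^u)\le K^{1/2},\qquad k\le s<u,
\]
so \eqref{e:free} holds for large $k$. If $u\ge2(k+2)$, Lemma \ref{l:windows} gives a configuration with
\[
J=\Big\lfloor\log_2\frac{S(K^{1/2})}{k+2}\Big\rfloor\ge\Lambda(K^{1/2})-C.
\]
Otherwise $\Lambda(K^{1/2})$ is bounded by an absolute constant, and there is nothing to prove.

\subsection{Sequences with large gaps}
For part (3), take $u=\lfloor k/\beta'\rfloor$ and $\delta=2^{-\beta u}\ge K^{-\beta/\beta'}$. For large $k$, we have $a_{n+1}\ge(1+\delta)a_n$ whenever $K<n<2^u$.

Consider two distinct selections in $[1,2^u]$. Let $V$ be the last window in which they differ, and let $n_0$ be its first index. Their contributions from $V$ differ by a term of the sequence, or by the difference of two distinct terms. In either case the discrepancy is at least $\delta a_{n_0}$.

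All indices in earlier windows are smaller than $n_0-K$. The contribution of those windows to either sum therefore lies between $0$ and
\[
2^u(1+\delta)^{-K}a_{n_0}\le K^{1/\beta'}\exp\big(-\tfrac12K^{1-\beta/\beta'}\big)a_{n_0},
\]
which is less than $\delta a_{n_0}$ for large $k$. So the windows are free up to $2^u$, and Lemma \ref{l:windows} gives both assertions. This proves Proposition \ref{p:key}, and hence Theorems \ref{t:main}--\ref{t:gaps}.\qed

\section{Proof of Theorem \ref{t:fourier}}

At polynomial growth, Proposition \ref{p:key} supplies only boundedly many scales. We obtain more by confining different scales to different multiplicative cosets modulo a prime.

\subsection{The construction}
Put $\theta=1-\alpha$. Let $J$ range over the sufficiently large perfect squares, and set $k_J=8^J$. By the Siegel--Walfisz theorem there is a prime
\[
q=q_J\equiv1\pmod J,\qquad 2^{\theta k_J}<q\le2^{\theta k_J+1}.
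\]
Note that $\log\log q\approx J$. Let $H_1,\dots,H_J$ be the cosets of the group of $J$-th powers in $(\Z/q\Z)^\times$. For $1\le j\le J$ and $k=k_J+j$, define
\[
\sigma_n':=Jn^{-\alpha}\one_{H_j}(n\bmod q),\qquad2^{k-1}<n\le2^k.
\]
These ranges are disjoint, and $\sigma_n'\le1$ on them. For all other $n$, put $\sigma'_n=n^{-\alpha}$. Let $R$ contain each $n$ independently with probability $\sigma_n'$. We show that $R$ almost surely has the required properties.

\subsection{Fourier uniformity and convergence}
Expand $J\one_{H_j}$ in multiplicative characters. Nontrivial Gauss sums have modulus $\sqrt q$, so every normalized Fourier coefficient of $J\one_{H_j}-1$ on $\Z/q\Z$ is $O(Jq^{-1/2})$. Thus, for every interval $I\subseteq(2^{k-1},2^k]$ and every $\xi$,
\[
\Big|\sum_{n\in I}(J\one_{H_j}(n)-1)e(n\xi)\Big|\lesssim Jq^{-1/2}(2^k+q\log q)\lesssim Jq^{-1/2}2^k.
\]
Summing by parts and using $J^22^J\le8^J\le k$, we get
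\[
\Big|\sum_{n\in I}(\sigma_n'-n^{-\alpha})e(n\xi)\Big|
\lesssim Jq^{-1/2}2^{\theta k}\le J2^{J/2}2^{\theta k/2}\le\sqrt{k2^{\theta k}}.
\]
Summation over $k$ gives \eqref{e:planted} with $\sigma_n'$ in place of $\one_R(n)$. In particular, $\sum_{n\le N}\sigma_n'\approx N^\theta$. Bernstein's inequality and Borel--Cantelli, applied as in Lemma \ref{l:fourier} but with failure probability $O(N^{-2})$ at each $N$, give the same bound for $\one_R(n)-\sigma_n'$. Hence \eqref{e:planted} holds almost surely.

Sections \ref{s:setup} and \ref{s:max} use the random set only through \eqref{e:slln} and Lemma \ref{l:fourier}. Both follow from \eqref{e:planted}, with $\sigma_n=n^{-\alpha}$ and $g(t)\approx\log t$. So $\log\log v$ is a sufficient weight.

\subsection{Divergence}
Let $x\in\Z/q\Z$ satisfy $-x\in H_j$, and put $k=k_J+j$. The number of $n\in R\cap(2^{k-1},2^k]$ with $x+n\equiv0\pmod q$ has mean $\approx J2^{\theta k}/q\gtrsim J$, and its variance is at most its mean. It is therefore at least half its mean, except with probability $O(1/J)$.

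Since $\sum_J1/J<\infty$, Markov's inequality and Borel--Cantelli show that, almost surely, for all large $J$ this lower bound holds on a set $G_J$ containing at least half of the residues $x$. Taking $N=|R\cap[1,2^k]|\approx2^{\theta k}$, we obtain
\[
A_N\one_{\{0\}}(x)\gtrsim J/q_J,\qquad x\in G_J.
\]

Now let $\Phi(v)=o(v\log\log v)$. For fixed $l$ we have $\Phi(lq_J/J)/q_J\to0$ as $J\to\infty$. Choose increasing $J_l$ for which this quantity is at most $2^{-l}$. On the ergodic rotation $\prod_l\Z/q_{J_l}\Z$, put
\[
f(x):=\sup_l\frac{lq_{J_l}}{J_l}\one_{\{x_l=0\}}.
\]
Almost every $x$ has only finitely many vanishing coordinates, so $\int\Phi(f)\,d\mu\le\Phi(0)+1$. On the other hand, almost every $x$ has $x_l\in G_{J_l}$ for infinitely many $l$. For each such $l$ there is $N\gtrsim q_{J_l}$ with $A_Nf(x)\gtrsim l$. This completes the proof.\qed

\end{document}
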